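\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Wave patterns and shock drift]{Large-Time Wave Patterns and Shock Drift for Fractional Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.8cm}
\begin{abstract}
We determine the large-time behavior of step-like solutions of one-dimensional conservation laws with fractional dissipation of order $\alpha\in(1,2)$. The flux need not be convex, and the data need not be small or monotone. For every smooth flux whose Riemann solution has no contact discontinuity, the solution converges uniformly to a superposition of rarefaction waves and shifted shock profiles if and only if the perturbation of the Riemann step has uniform mean zero. This solves Gel'fand's problem for fractional diffusion. We then compute the shifts, which in general grow like a power of time even for exact step data. A Lax shock drifts like $t^{2-\alpha}$, and a nondegenerate sonic shock like $t^{(3-\alpha)/(1+\alpha)}$, with explicit constants. For Lax shocks we also find the sharp convergence rate $t^{-(\alpha-1-1/p)}$ in $L^p$. The proofs rest on an approximate first integral produced by the hyperbolic scaling, a classification of bounded profiles, and a minimal action problem.
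\end{abstract}

\section{Introduction and main results}\label{sec:intro}

\subsection{Problem setting and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{array}{cccl}
u_t+\Lambda^\alpha u+f(u)_x&=&0,&\quad (t,x)\in(0,\infty)\times\R,\\
u(0,x)&=&u_0(x),&\quad x\in\R,
\end{array}\right.
\end{equation}
with $\Lambda^\alpha=(-\partial_x^2)^{\alpha/2}$, $\alpha\in(1,2)$, $f\in C^\infty(\R)$, and $u_0\in L^\infty(\R)$. We ask what becomes of $u$ as $t\to\infty$ when $u_0$ connects two different states $u_\pm$. We take $u_-<u_+$. This loses nothing, because the substitution $u\mapsto-u$, $f(v)\mapsto-f(-v)$ reverses the order of the states. In particular, the shock waves of the fractional Burgers equation are included.

\smallskip
Let $w_0$ be the Riemann step, equal to $u_-$ for $x<0$ and to $u_+$ for $x\ge0$. Our basic hypothesis is that the perturbation has uniform mean zero:
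\begin{equation}\label{eq:mean}
\lim_{r\to\infty}\ \sup_{x\in\R}\ \Bigl|\frac1r\int_x^{x+r}(u_0-w_0)\,dy\Bigr|=0 .
\end{equation}
It holds if $u_0-w_0$ lies in $L^{q,\infty}(\R)$ for some $q\in(1,\infty)$, or tends to zero at infinity, or is periodic with mean zero on each half-line.

\smallskip
The inviscid Riemann solution is described by the convex envelope $\hat f$ of $f$ on $[u_-,u_+]$. We extend $f-\hat f$ by zero outside this interval and write
\[
\cC=\{v\in[u_-,u_+]:f(v)=\hat f(v)\},\qquad
[u_-,u_+]\setminus\cC=\bigcup_j\,(a_j,b_j).
\]
The components $(a_j,b_j)$ are the shocks, and there may be infinitely many of them. Let $\ell_j$ be the chord of $f$ over $[a_j,b_j]$, let $s_j$ be its slope, and let $m_j=(a_j+b_j)/2$. The rarefaction waves are encoded in the nondecreasing function
\[
\rho(\xi)=\bigl|\{v\in\cC:f'(v)<\xi\}\bigr|,\qquad\xi\in\R.
\]
We call the jumps of $\rho$ contact discontinuities. There are none if $f''\ne0$ almost everywhere, for instance if $f$ is real analytic and not affine.

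\smallskip
A \emph{profile} is a bounded function $\phi$, with distinct limits at $\pm\infty$, such that $\phi(x-st)$ solves \eqref{eq:main} for some speed $s$. We set
\[
\sigma=\alpha-1,\qquad q_c=\frac1{\alpha-1},\qquad
\kappa=\frac{\Gamma(\alpha-1)\sin(\pi\alpha/2)}{\pi},\qquad \la x\ra=\sqrt{1+x^2},
\]
and denote by $D$ the operator of order $\sigma$ with $\Lambda^\alpha=-\partial_xD$; see \eqref{eq:D}. The positive constants $C$ and $c$ may depend on $\alpha$, $f$, $u_\pm$, and $u_0$, but not on $t$ or $x$.

\begin{theorem}\label{thm:pattern}
Let $\alpha\in(1,2)$, $f\in C^\infty(\R)$, $u_-<u_+$, and $u_0\in L^\infty(\R)$.
\begin{itemize}
\item[\textup{(i)}] For $a<b$, a profile with $\phi(-\infty)=a$ and $\phi(+\infty)=b$ exists if and only if $f$ lies strictly above its chord on $(a,b)$. It is unique up to translation, $\phi'>0$, and its speed is the slope of the chord. Thus for each $j$ there is exactly one profile $\phi_j$ from $a_j$ to $b_j$ with $\phi_j(0)=m_j$.

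\item[\textup{(ii)}] Assume \eqref{eq:mean}. For each $j$ and all large $t$, the equation $u(t,x)=m_j$ has exactly one solution $x=X_j(t)$. As $t\to\infty$, we have $X_j'(t)\to s_j$, $u(t,X_j(t)+\cdot)\to\phi_j$ locally uniformly, and
\begin{equation}\label{eq:flux-limit}
\bigl\|Du(t,\cdot)-(f-\hat f)(u(t,\cdot))\bigr\|_{L^\infty(\R)}\to0 .
\end{equation}

\item[\textup{(iii)}] Assume that $\rho$ is continuous. If \eqref{eq:mean} holds, then
\begin{equation}\label{eq:pattern}
\lim_{t\to\infty}\ \sup_{x\in\R}\ \Bigl|u(t,x)-u_--\rho\Bigl(\frac xt\Bigr)-\sum_j\bigl[\phi_j(x-X_j(t))-a_j\bigr]\Bigr|=0,
\end{equation}
where $X_j(t)$ is chosen arbitrarily before it is defined by \textup{(ii)}. Conversely, if \eqref{eq:pattern} holds for some functions $X_j$, then \eqref{eq:mean} holds.
\end{itemize}
\end{theorem}

The next theorem locates the shocks. Fix $j$, omit it from the notation, and put $g=f-\ell$. We assume that
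\begin{equation}\label{eq:isolated}
\text{$a$ and $b$ are the only zeros of $g$ in $[u_-,u_+]$, and they have finite orders $k_-$ and $k_+$.}
\end{equation}
Let $\gamma_-=|g^{(k_-)}(a)|/k_-!$ and $\gamma_+=|g^{(k_+)}(b)|/k_+!$. Let $N_-=1$ if $a=u_-$ and $N_-=2$ otherwise; likewise, let $N_+=1$ if $b=u_+$ and $N_+=2$ otherwise. So $N_\pm=2$ means that further waves adjoin the shock on that side. With $B=\kappa(b-a)$, define
\begin{equation}\label{eq:beta}
\theta_\pm=\frac{k_\pm-\sigma}{k_\pm\alpha-\sigma},\qquad
\beta_\pm=\Bigl(\frac B{\theta_\pm}\Bigr)^{\theta_\pm}
\Bigl(\frac{N_\pm}{1-\theta_\pm}\Bigl(\frac B{\gamma_\pm}\Bigr)^{1/k_\pm}\int_0^1(y^{-\sigma}-1)^{1/k_\pm}dy\Bigr)^{1-\theta_\pm}.
\end{equation}

\begin{theorem}\label{thm:drift}
Assume \eqref{eq:mean} and \eqref{eq:isolated}, and let $\theta_*=\max\{\theta_-,\theta_+\}$. If
\begin{equation}\label{eq:mass}
\int_0^x(u_0-w_0)\,dy=o(|x|^{\theta_*})\qquad\text{as }|x|\to\infty,
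\end{equation}
then
\begin{equation}\label{eq:drift}
X(t)=st+\frac{\beta_-t^{\theta_-}-\beta_+t^{\theta_+}}{b-a}+o(t^{\theta_*})\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:drift}
The exponent $\theta_\pm$ increases with $k_\pm$. It equals $2-\alpha$ for $k_\pm=1$ and $(3-\alpha)/(1+\alpha)$ for $k_\pm=2$, and it tends to $1/\alpha$. By H\"older's inequality, the hypotheses on $u_0$ hold whenever $u_0-w_0\in L^{q_c}(\R)$. If $k_-$ or $k_+$ exceeds one, then $L^{q_c,\infty}(\R)$ suffices. For a Lax shock, that is, for $k_-=k_+=1$, formula \eqref{eq:drift} reads
\begin{equation}\label{eq:lax-drift}
X(t)=st+\frac{\kappa}{2-\alpha}\Bigl(|f'(u_-)-s|^{1-\alpha}-|f'(u_+)-s|^{1-\alpha}\Bigr)t^{2-\alpha}+o(t^{2-\alpha}).
\end{equation}
The coefficient vanishes for the Burgers flux. Whenever $f'(u_-)+f'(u_+)\ne2s$, however, even the solution with $u_0=w_0$ converges to no fixed translate of the traveling wave.
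\end{remark}

For Lax shocks we also obtain the exact decay rate.

\begin{theorem}\label{thm:rate}
Suppose that $f$ lies strictly above its chord on $(u_-,u_+)$, that the slope $s$ of the chord satisfies $f'(u_-)>s>f'(u_+)$, and that $|u_0(x)-w_0(x)|\le C\la x\ra^{-(\alpha-1)}$. Then, for all large $t$,
\begin{equation}\label{eq:rate-pointwise}
|u(t,x)-\phi(x-X(t))|\le C(t+|x|)^{-(\alpha-1)},\qquad x\in\R,
\end{equation}
and hence
\begin{equation}\label{eq:rate}
\|u(t,\cdot)-\phi(\cdot-X(t))\|_{L^p(\R)}\le C_p\,t^{-(\alpha-1-1/p)},\qquad p\in(q_c,\infty].
\end{equation}
For every $u_0$ such that $u_0-w_0$ has compact support, the reverse of \eqref{eq:rate} holds with another constant, and the norm is infinite for $p\in[1,q_c]$.
\end{theorem}

We do not describe the inner structure of contact discontinuities, nor the drift of a shock that violates \eqref{eq:isolated}.

\subsection{Relation to earlier work}

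For classical viscosity, the identification of the large-time wave pattern for a general flux is known as Gel'fand's problem \cite{Gelfand}. Il'in and Oleinik \cite{IO} settled it for convex fluxes. Weinberger \cite{Weinberger}, Henkin and Shananin \cite{HS}, and Gasnikov \cite{Gasnikov} treated nonconvex fluxes under various hypotheses; see the survey \cite{Henkin}. In that theory, a Lax shock with an integrable perturbation has a constant shift, while a nondegenerate sonic shock has a logarithmic one. The profiles solve an ordinary differential equation, and sub- and supersolutions can be patched together in space. Neither device is directly available for \eqref{eq:main}.

\smallskip
For fractional dissipation, the large-data theory has centered on rarefaction waves. Karch, Miao, and Xu \cite{KMX} proved convergence to the rarefaction wave of the Burgers flux for $\alpha\in(1,2)$. Alibaud, Imbert, and Karch \cite{AIK} showed that other asymptotics occur for $\alpha\le1$. Phan and Stefanov \cite{PS} found the optimal algebraic exponent $(\alpha-1-1/p)/\alpha$, $p>q_c$, for perturbations in $L^{q_c,\infty}(\R)$, and applied it to a radiating gas model in \cite{PS2}. Their paper is our starting point. For a pure rarefaction wave, Theorem~\ref{thm:pattern} gives no rate, but it identifies the exact set of data that converge. Theorem~\ref{thm:rate} is the shock counterpart of their estimate. The range of $p$ is the same, and the exponent is $\alpha$ times as large.

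\smallskip
Much less was known about shocks. Chmaj \cite{Chmaj} constructed profiles of \eqref{eq:main} for the Burgers flux. Achleitner, Hittmeir, and Schmeiser \cite{AHS} treated convex fluxes with a one-sided fractional derivative. Achleitner and Ueda \cite{AU} assumed the existence of a monotone profile for a convex flux and a Riesz--Feller operator. They proved its stability under integrable perturbations with a small antiderivative. Such results do not apply to the Riemann step, because the tails of the profile are not integrable; see Lemma~\ref{lem:profile}. We know of no earlier result for \eqref{eq:main} on convergence to a shock profile from general step-like data, on composite waves, or on the drift of a shock.

\subsection{Approach}

Write \eqref{eq:main} as $u_t+h_x=0$, with total flux $h=f(u)-Du$, and let $U$ be the potential defined by $U_x=u$ and $U_t=-h$. The central object is
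\begin{equation}\label{eq:Z}
Z=U+th-xu .
\end{equation}
We show that $Z=o(t)$ on every cone $|x|\le Ct$. Near a point with $x/t\approx s$, this says that $h-su$ is almost constant, which is the profile equation. Hence every local limit of $u$ is a traveling wave or a constant. A Liouville theorem then identifies the limit. No approximate solution has to be constructed.

\smallskip
Up to scaling, $Z$ is the derivative of the potential with respect to the viscosity coefficient. Our bound for it is a maximum principle version of the estimate used by Evans \cite{Evans} for vanishing viscosity limits. The exponent $1/\alpha$ in that bound is the known nonlocal rate \cite{DI}; see also \cite{FPS}. Evans's method was applied to large-time problems for convex Hamiltonians on the torus in \cite{CGMT}. What is new here is the use of $Z$ as a first integral that selects the waves of a Riemann pattern. The Liouville theorem uses the strict $L^1$ dissipation at a sign change, an idea from the stability theory of viscous shocks \cite{OR,FS}.

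\smallskip
Seen from a distance, a shock acts on $U$ as the source $B|x|^{-\sigma}$ in a first-order Hamilton--Jacobi equation. The constants $\beta_\pm$ are the minimal actions of the associated control problems on the two sides of the shock.

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the comparison tools, the classification of profiles, and the estimate of $Z$. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:applications} gives two applications: $L^1$ stability of every profile under large perturbations, and the cubic flux.

\section{Preliminary analysis and estimates}\label{sec:prelim}

\subsection{Existence and the potential}

Let $G_t$ be the kernel of $e^{-t\Lambda^\alpha}$. It is a probability density, $G_t(x)=t^{-1/\alpha}G_1(t^{-1/\alpha}x)$, all derivatives of $G_1$ are integrable, and $|G_1'(x)|\le C\la x\ra^{-2-\alpha}$. We use the following results of \cite{DGV,Alibaud}.

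\begin{theorem}\label{thm:existence}
For $u_0\in L^\infty(\R)$, problem \eqref{eq:main} has a unique bounded solution in the sense of Duhamel's formula
\[
u(t)=G_t*u_0-\int_0^t\partial_xG_{t-\tau}*f(u(\tau))\,d\tau .
\]
It is smooth for $t>0$, and all its derivatives are bounded on $[t_0,\infty)\times\R$ for each $t_0>0$. Ordered data give ordered solutions. If two data differ by an integrable function, then the $L^1$ distance between the solutions is nonincreasing, and the integral of their difference is constant.
\end{theorem}

With $c_\alpha=\alpha\sigma\kappa$, we have
\begin{equation}\label{eq:D}
\begin{aligned}
\Lambda^\alpha\varphi(x)&=c_\alpha\int_0^\infty\frac{2\varphi(x)-\varphi(x+y)-\varphi(x-y)}{y^{1+\alpha}}\,dy,\\
D\varphi(x)&=\frac{c_\alpha}\alpha\int_0^\infty\frac{\varphi(x+y)-\varphi(x-y)}{y^{\alpha}}\,dy .
\end{aligned}
\end{equation}
The first formula applies to smooth functions of at most linear growth. Integration by parts shows that $\Lambda^\alpha\varphi=-D\varphi'$ when $\varphi'\in C_b^1$. It also shows that
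\begin{equation}\label{eq:K}
D\varphi=K*\varphi',\qquad K(x)=\kappa|x|^{-\sigma},
\end{equation}
when $\varphi'\in L^1\cap L^\infty$. For $\varphi\in C_b^1$ and $x_1<x_2$, a cutoff argument then gives
\begin{equation}\label{eq:D-mean}
\int_{x_1}^{x_2}D\varphi=\int_\R\varphi(y)\bigl[K(x_2-y)-K(x_1-y)\bigr]dy,\qquad
\Bigl|\int_{x_1}^{x_2}D\varphi\Bigr|\le C\|\varphi\|_\infty(x_2-x_1)^{1-\sigma}.
\end{equation}
Note also that $D[\varphi(R\,\cdot)]=R^\sigma(D\varphi)(R\,\cdot)$. Finally, for a smooth convex function $\eta$,
\begin{equation}\label{eq:chain}
\eta'(z)\Lambda^\alpha z-\Lambda^\alpha\eta(z)
=c_\alpha\int_\R\frac{\eta(z(y))-\eta(z(x))-\eta'(z(x))(z(y)-z(x))}{|x-y|^{1+\alpha}}\,dy\ge0 .
\end{equation}

The potential is defined by
\[
U_0(x)=\int_0^xu_0\,dy,\qquad U(t)=G_t*U_0-\int_0^tG_{t-\tau}*f(u(\tau))\,d\tau .
\]
It satisfies
\begin{equation}\label{eq:HJ}
U_x=u,\qquad U_t=-h=Du-f(u),\qquad \|U(t)-U_0\|_\infty\le C(t^{1/\alpha}+t).
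\end{equation}
Thus $U_t+f(U_x)+\Lambda^\alpha U=0$. The difference of two solutions of this equation solves
\begin{equation}\label{eq:linear}
z_t+Vz_x+\Lambda^\alpha z=0,
\end{equation}
where the bounded coefficient $V$ is a difference quotient of $f$. Set
\[
\cM=\partial_t+f'(u)\partial_x+\Lambda^\alpha,\qquad
Q(t,x)=c_\alpha\int_\R\frac{(u(t,x+y)-u(t,x))^2}{|y|^{1+\alpha}}\,dy .
\]
From the equation, its time derivative in potential form, and \eqref{eq:chain}, we get
\begin{equation}\label{eq:M}
\cM u=0,\qquad\cM h=0,\qquad\cM(u^2)=-Q .
\end{equation}

\subsection{Comparison and the far field}

Let $\cN$ be an operator given by the first formula in \eqref{eq:D}, with $c_\alpha y^{-1-\alpha}$ replaced by a kernel between $0$ and $c_\alpha y^{-1-\alpha}$.

\begin{lemma}\label{lem:max}
Let $V$ be bounded. Let $z$ be continuous on $[t_0,T]\times\R$ and of class $C^{1,2}$ for $t>t_0$, with $|z|\le C\la x\ra$. If $z_t+Vz_x+\cN z\le0$ and $z(t_0,\cdot)\le0$, then $z\le0$.
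\end{lemma}

\begin{proof}
Fix $q\in(1,\alpha)$. Since $\cN\la x\ra^q$ is bounded, $e^{\lambda t}\la x\ra^q$ is a strict supersolution for large $\lambda$. The function $z-\eps e^{\lambda t}\la x\ra^q$ is negative at $t_0$ and for large $|x|$. At a first zero, its time derivative and its image under $\cN$ would be nonnegative, and its space derivative would vanish. This is impossible for a strict subsolution. Now let $\eps\to0$.
\end{proof}

We need three barriers. Let $\psi(x)=\int_x^\infty\la y\ra^{-\alpha}dy$, which is comparable to $\la x\ra^{-\sigma}$ for $x>0$. Splitting the integral in \eqref{eq:D} at $y=\la x\ra/2$ gives $|\Lambda^\alpha\psi|\le C|\psi'|$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. If $A$ exceeds $\|V\|_\infty$ by a large enough constant, then
\begin{equation}\label{eq:barriers}
\la x\ra+At,\qquad\psi(x-At),\qquad\chi\Bigl(\frac{x-At}l\Bigr)+Ct\,l^{-\alpha}\quad(l>0)
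\end{equation}
are supersolutions of \eqref{eq:linear}. The same is true of their reflections and translates in $x$. We fix such an $A$ for the coefficients at hand. Comparison of $u$ with a Lipschitz barrier may be started at $t=0$, because $\|u(\tau)-G_\tau*u_0\|_\infty\to0$ as $\tau\to0$.

\begin{lemma}\label{lem:far}
Assume \eqref{eq:mean}. Then, as $t\to\infty$,
\[
\sup_{x\in\R}\operatorname{dist}\bigl(u(t,x),[u_-,u_+]\bigr)\to0,\qquad
\sup_{|x|\ge2At}|u(t,x)-w_0(x)|\to0 .
\]
\end{lemma}

\begin{proof}
Let $w$ solve the equation on $[1,\infty)\times\R$, with bounded derivatives, and let $\bar w(t,x)$ be its average over $(x-r,x+r)$. We claim that, with $\mu=2c_\alpha r^{-\alpha}$,
\begin{equation}\label{eq:average}
\bar w(1,\cdot)\le v\quad\Longrightarrow\quad w(t,\cdot)\le v+2\|w\|_\infty e^{-\mu(t-1)} .
\end{equation}
Indeed, $\bar w$ solves an equation of the form \eqref{eq:linear}, so $\bar w\le v$ for all $t\ge1$. Moreover, $\Lambda^\alpha w=\cN w+\mu(w-\bar w)$, where $\cN$ has the kernel $c_\alpha(y^{-1-\alpha}-r^{-1-\alpha}\mathbf 1_{\{y<r\}})$. Hence $e^{\mu t}(w-v)$ is a subsolution for $\partial_t+f'(w)\partial_x+\cN$, and \eqref{eq:average} follows from Lemma~\ref{lem:max}. Lower bounds propagate in the same way.

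By \eqref{eq:HJ}, $u(1,\cdot)$ also satisfies \eqref{eq:mean}. Given $\eps>0$, choose $r$ so that the averages of $u(1,\cdot)-w_0$ over intervals of length $2r$ lie in $[-\eps,\eps]$. Taking $w=u$ proves the first assertion. Next take for $w$ any locally uniform limit of $u(t,x+x_n)$ with $x_n\to+\infty$. Then $|\bar w(1,\cdot)-u_+|\le\eps$, and therefore
\[
\limsup_{x\to+\infty}|u(t,x)-u_+|\le\eps+Ce^{-\mu(t-1)} .
\]
So $|u(t_0,x)-u_+|\le2\eps+C_\eps\psi(x-At_0)$ for some $t_0$ and all $x$. By \eqref{eq:barriers}, this inequality persists for $t\ge t_0$. The left half-line is treated in the same way.
\end{proof}

\subsection{Classification of profiles}

\begin{lemma}\label{lem:crossing}
Let $z\in C_b^2(\R)$ and $V\in C_b^1(\R)$ satisfy $Dz=Vz$ and $R^{-1}\int_{-R}^R|Vz|\to0$ as $R\to\infty$. Then either $z\equiv0$ or $z$ has no zeros.
\end{lemma}

\begin{proof}
Differentiation gives $\Lambda^\alpha z=-(Vz)'$. Let $\chi_R=\chi_1(\cdot/R)$, where $0\le\chi_1\in C_c^\infty$ equals $1$ near the origin. Integrate \eqref{eq:chain} against $\chi_R$, with $\eta(z)=\sqrt{z^2+\eps^2}$, and let $\eps\to0$. Fatou's lemma yields
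\[
2c_\alpha\iint_{\{z(x)z(y)<0\}}\frac{\chi_R(x)|z(y)|}{|x-y|^{1+\alpha}}\,dy\,dx
\le\int_\R V|z|\chi_R'\,dx-\int_\R|z|\Lambda^\alpha\chi_R\,dx .
\]
As $R\to\infty$, the first term on the right tends to zero by hypothesis, and the second is $O(R^{-\sigma})$. Hence $z$ does not change sign. At a zero $x_0$ we then have $z'(x_0)=0$, and so $\Lambda^\alpha z(x_0)=0$. By \eqref{eq:D}, this forces $z\equiv0$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $g$ be smooth and nonnegative on a compact interval $I$. Let $\phi\in C_b^\infty(\R)$ take values in $I$ and solve $D\phi=g(\phi)$. Then one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $\phi$ is constant, equal to a zero of $g$.
\item[\textup{(b)}] $\phi'>0$, the limits $a<b$ of $\phi$ are zeros of $g$, and $g>0$ on $(a,b)$.
\end{itemize}
In case \textup{(b)}, $\phi$ is determined by $a$ and $b$ up to translation. If these zeros have finite order, then
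\begin{equation}\label{eq:tails}
|x|^\sigma g(\phi(x))\to\kappa(b-a)\qquad\text{as }|x|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:D-mean},
\begin{equation}\label{eq:g-mean}
\frac1R\int_{-R}^Rg(\phi)\,dx\le CR^{-\sigma}.
\end{equation}
The difference $z$ of two solutions $\phi_1,\phi_2$ satisfies $Dz=Vz$, with $|Vz|\le g(\phi_1)+g(\phi_2)$. By Lemma~\ref{lem:crossing}, two solutions that agree at one point are identical.

If $\phi$ takes some value twice, it is therefore periodic. Then $g(\phi)\equiv0$ by \eqref{eq:g-mean}, so $\Lambda^\alpha\phi=0$. Evaluating at a maximum point gives (a).

Otherwise $\phi$ is strictly monotone. The zeros of $g$ in $I$ are constant solutions, so $\phi$ avoids them. Thus $D\phi=g(\phi)>0$, and $\phi$ is increasing. Its limits are zeros of $g$ by \eqref{eq:g-mean}. Lemma~\ref{lem:crossing}, applied to $z=\phi'$ and $V=g'(\phi)$, gives $\phi'>0$. Two solutions with the same limits agree at a point after a translation, and hence everywhere.

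Finally, $\phi(R\,\cdot)$ converges boundedly to a step as $R\to\infty$. By \eqref{eq:D-mean},
\[
\int_{x_1}^{x_2}R^\sigma g(\phi(Rx))\,dx\to(b-a)\int_{x_1}^{x_2}K(x)\,dx
\]
for all $x_1<x_2$. If the zeros have finite order, then $g\circ\phi$ is monotone near $\pm\infty$, and \eqref{eq:tails} follows.
\end{proof}

\subsection{The approximate first integral}

The following estimate of the function \eqref{eq:Z} is the key to the paper. It requires no assumption on the flux.

\begin{proposition}\label{prop:Z}
Let $t_0>0$, and suppose that $|Z(t_0,x)|\le c_1+c_2|x|$ with $c_1,c_2\ge0$. Then
\[
|Z(t,x)|\le c_1+c_2\bigl(\la x\ra+At\bigr)+Ct^{1/\alpha},\qquad t\ge t_0,
\]
where $C$ depends only on $\alpha$ and $\|u_0\|_\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, $\Lambda^\alpha(xu)=x\Lambda^\alpha u-\alpha Du$. Together with \eqref{eq:HJ} and \eqref{eq:M}, this gives
\[
\cM U=uf'(u)-f(u),\qquad\cM(th)=f(u)-Du,\qquad\cM(xu)=uf'(u)-\alpha Du .
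\]
Consequently,
\[
\cM Z=\sigma Du .
\]
Write $\delta=u(t,x+y)-u(t,x)$, and let $R>0$. For $|y|\le R$ we use $|\delta|\le R\delta^2/|y|+|y|/R$, and for $|y|>R$ we use $|\delta|\le2\|u_0\|_\infty$. We obtain
\[
|Du|\le\frac{c_\alpha}\alpha\int_\R\frac{|\delta|}{|y|^\alpha}\,dy\le RQ+C_0R^{-\sigma}.
\]
Since $\cM(u^2)=-Q$ and $\sigma<1$, the two functions
\[
\pm Z+R\bigl(u^2-\|u_0\|_\infty^2\bigr)-C_0R^{-\sigma}t-c_1-c_2\bigl(\la x\ra+At\bigr)
\]
are subsolutions for $\cM$. They are nonpositive at $t_0$, so they remain nonpositive by Lemma~\ref{lem:max}. To conclude at a given time $t$, take $R=t^{1/\alpha}$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Convergence to the wave pattern}

Let $f^*(s)=\max_{v\in[u_-,u_+]}(sv-f(v))$.

\begin{proposition}\label{prop:limits}
Assume \eqref{eq:mean}, and let $t_n\to\infty$ and $x_n/t_n\to s\in\R$. Then $U(t_n,x_n)/t_n\to f^*(s)$. Along a subsequence, $u(t_n,x_n+\cdot)$ converges in $C^\infty_{\rm loc}$ to a function $\phi$ satisfying
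\begin{equation}\label{eq:limit-eq}
D\phi=f(\phi)-s\phi+f^*(s)=(f-\hat f)(\phi),
\end{equation}
and $s$ is a subgradient of $\hat f$ at $\phi(0)$. Either $\phi$ is a constant in $\cC$, or, for some $j$, it is a profile from $a_j$ to $b_j$ with $\phi'>0$ and speed $s=s_j$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By Lemma~\ref{lem:far}, there is $t_0$ such that $|u(t_0,x)-w_0(x)|\le\eps$ for large $|x|$. By \eqref{eq:mean} and \eqref{eq:HJ}, $U(t_0,x)=xw_0(x)+o(|x|)$. Hence $|Z(t_0,x)|\le C_\eps+2\eps|x|$. Since $\eps$ is arbitrary, Proposition~\ref{prop:Z} shows that
\[
Z(t_n,x_n+y)/t_n\to0\qquad\text{for every }y\in\R.
\]
Pass to a subsequence along which $u(t_n,x_n+\cdot)\to\phi$ in $C^\infty_{\rm loc}$ and $U(t_n,x_n)/t_n\to\omega$. The nonlocal terms converge by dominated convergence, so the definition of $Z$ gives
\[
D\phi=g(\phi),\qquad g(v)=f(v)-sv+\omega .
\]
By Lemma~\ref{lem:far}, $\phi$ takes values in $[u_-,u_+]$.

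For $v\in(u_-,u_+)$, condition \eqref{eq:mean} implies $U_0(x)\ge vx-C_v$. Comparison with an affine solution gives $U(t,x)\ge vx-f(v)t-C_v$, and so $\omega\ge sv-f(v)$. Thus $g\ge0$ on $[u_-,u_+]$, and Lemma~\ref{lem:profile} applies.

In both cases of that lemma $g$ has a zero, so $\omega=f^*(s)$. The line $sv-\omega$ lies below $f$, and hence below $\hat f$. In case (a) it touches $f$ at the value of $\phi$. In case (b) it touches $f$ at $a$ and $b$ and nowhere between them. It then coincides with $\hat f$ on $[a,b]$, and $(a,b)$ is one of the intervals $(a_j,b_j)$. All the assertions follow.
\end{proof}

By Lemma~\ref{lem:far}, if instead $x_n/t_n\to\pm\infty$, then the local limit is the constant $u_\pm$.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
(i) Suppose that $f$ lies strictly above its chord on $(a,b)$. Solve \eqref{eq:main} with the step from $a$ to $b$ as datum. By Lemma~\ref{lem:far}, for large $n$ there are points $|x_n|\le2An$ with $u(n,x_n)=(a+b)/2$. Here $\cC=\{a,b\}$, so Proposition~\ref{prop:limits} produces a profile.

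Conversely, let $\phi$ be a profile from $a$ to $b$ with speed $s$. It satisfies \eqref{eq:mean} with these end states, and it is its own local limit along $x_n=st_n$. Proposition~\ref{prop:limits} gives the chord condition, the value of $s$, and $\phi'>0$. Uniqueness follows from \eqref{eq:limit-eq} and Lemma~\ref{lem:profile}.

\smallskip
(ii) Every sequence $(t_n,x_n)$ with $t_n\to\infty$ has a subsequence whose local limit satisfies $D\phi=(f-\hat f)(\phi)$. This proves \eqref{eq:flux-limit}.

Suppose now that $u(t_n,x_n)=m_j$. Since $m_j\notin\cC$, the local limit must be $\phi_j$. As $\phi_j'(0)>0$, for large $t$ we have $u_x>0$ at every point where $u=m_j$. There is thus at most one such point, and there is at least one by Lemma~\ref{lem:far}. The implicit function theorem shows that $X_j$ is smooth, with $X_j'=h_x/u_x$. In the limit $h=\ell_j(\phi_j)$, so $X_j'\to s_j$.

\smallskip
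(iii) Take any sequence $(t_n,x_n)$ with $t_n\to\infty$. After a diagonal extraction, we may assume that $u(t_n,x_n+\cdot)\to\phi$, that $x_n/t_n\to s\in[-\infty,\infty]$, and that $x_n-X_j(t_n)\to y_j\in[-\infty,\infty]$ for every $j$. Put $v_0=\phi(0)$.

If $y_j$ is finite, then $v_0=\phi_j(y_j)$. If $y_j=+\infty$, then $\phi\ge m_j$ on $\R$. In that case $\phi$ is not a translate of $\phi_j$, so $v_0\ge b_j$. Similarly, $y_j=-\infty$ implies $v_0\le a_j$. In all cases,
\[
\phi_j(y_j)-a_j=\bigl|(a_j,b_j)\cap(-\infty,v_0)\bigr| .
\]

At an interior point $v$ of $[u_-,u_+]$ belonging to $\cC$, the only subgradient of $\hat f$ is $f'(v)$. For finite $s$, monotonicity of subgradients therefore gives $f'(v)\le s$ if $v<v_0$, and $f'(v)\ge s$ if $v>v_0$. Since $\rho$ is continuous, the set $\{v\in\cC:f'(v)=s\}$ is null. Hence
\[
\rho(x_n/t_n)\to\bigl|\cC\cap(-\infty,v_0)\bigr| .
\]
This also holds for $s=\pm\infty$, when $v_0=u_\pm$.

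Because $\sum_j(b_j-a_j)<\infty$, we may add these limits. Their sum is $v_0-u_-$, which proves \eqref{eq:pattern}.

Conversely, assume \eqref{eq:pattern} and let $\eps>0$. For each fixed $t$, the wave pattern tends to $u_\pm$ as $x\to\pm\infty$. So for some $t_0$ we have $|u(t_0,x)-w_0(x)|\le\eps$ when $|x|$ is large. Since $U(t_0)-U_0$ is bounded, the upper limit in \eqref{eq:mean} is at most $\eps$.
\end{proof}

\subsection{The drift of a shock}

Assume \eqref{eq:isolated}. Passing to the frame of the shock, we may take $s=0$ and $f=g$. In the next two lemmas $u_0=w_0$. By comparison, $u$ is then nondecreasing in $x$, with values in $[u_-,u_+]$, and $U$ is convex. We set
\[
r(t)=t^{1/\alpha}\log t,\qquad W_+(t)=U(t,r(t))-b\,r(t),\qquad W_-(t)=U(t,-r(t))+a\,r(t).
\]
The reflection $u(t,x)\mapsto-u(t,-x)$ exchanges the two sides of the shock, so it is enough to argue on the right side.

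\begin{lemma}\label{lem:reduction}
As $t\to\infty$,
\begin{equation}\label{eq:sides}
u(t,x)\to b\quad\text{if }\ t^{-1/\alpha}x\to+\infty\ \text{ and }\ x/t\to0 .
\end{equation}
The last condition can be dropped if $b=u_+$, and the symmetric statements hold for $a$. Moreover,
\begin{equation}\label{eq:balance}
(b-a)X(t)=W_-(t)-W_+(t)+o(t^{\theta_*}).
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity and \eqref{eq:HJ}, for $x>0$,
\[
0\le x\bigl(u_+-u(1,x)\bigr)\le\int_0^x\bigl(u_+-u(1,y)\bigr)dy\le C,
\]
and similarly for $x<0$. Hence $Z(1,\cdot)$ is bounded, and Proposition~\ref{prop:Z} gives $|Z|\le Ct^{1/\alpha}$ for $t\ge1$. We have
\[
\frac d{d\lambda}\frac{U(\lambda t,\lambda x)}\lambda=-\frac{Z(\lambda t,\lambda x)}{\lambda^2}.
\]
Integrating over $\lambda\ge1$ and using Proposition~\ref{prop:limits}, we find
\begin{equation}\label{eq:inviscid}
|U(t,x)-t\,g^*(x/t)|\le Ct^{1/\alpha}.
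\end{equation}
By \eqref{eq:isolated}, $g^*(\xi)=b\xi+o(\xi)$ as $\xi\downarrow0$. If $b=u_+$, then $g^*(\xi)=b\xi$ for all $\xi\ge0$. By convexity, $u(t,x)$ lies between the difference quotients of $U$ over $[x/2,x]$ and over $[x,2x]$. This proves \eqref{eq:sides}. In particular, $|X|<r$ for large $t$.

For $|x|\le r$, the identity $th=Z-U+xu$ and \eqref{eq:inviscid} give $|h|\le Cr/t=Cr^{-\sigma}\log^\alpha t$. Since $g(u)=Du+h$, it follows from \eqref{eq:D-mean} that
\[
\int_X^rg(u)\,dx\le Cr^{1-\sigma}\log^\alpha t .
\]
On this interval $u\in[m,u_+]$, where $g(v)\ge c|v-b|^{k_+}$. H\"older's inequality yields
\[
\int_X^r|u-b|\,dx\le Cr^{1-\sigma/k_+}\log^\alpha t=o(t^{\theta_+}),
\]
because $\theta_+>(1-\sigma/k_+)/\alpha$. Thus $W_+=U(t,X)-bX+o(t^{\theta_+})$. In the same way, $W_-=U(t,X)-aX+o(t^{\theta_-})$. Subtraction gives \eqref{eq:balance}.
\end{proof}

\begin{lemma}\label{lem:action}
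We always have $W_+(t)=O(t^{\theta_+})$. If $k_+\ge2$, or if $(a,b)=(u_-,u_+)$, then $W_+(t)=(\beta_++o(1))t^{\theta_+}$.
\end{lemma}

\begin{proof}
We drop the subscript from $k_+,\gamma_+,N_+,\theta_+,\beta_+$. Subtracting a constant from $u$, we assume $b=0$, so that $W_+(t)=U(t,r(t))$. Note that $k=1$ forces $u_+=0$ and $N=1$. For $0<y\le Y$, put
\[
p_Y(y)=\bigl(B\gamma^{-1}(y^{-\sigma}-Y^{-\sigma})\bigr)^{1/k}.
\]
The integral $\int_0^Yp_Y$ is a multiple of $Y^{1-\sigma/k}$. The weighted arithmetic-geometric mean inequality therefore shows that \eqref{eq:beta} is equivalent to
\begin{equation}\label{eq:min}
\beta T^\theta=\min_{Y>0}\Bigl\{TBY^{-\sigma}+N\int_0^Yp_Y(y)\,dy\Bigr\},\qquad T>0 .
\end{equation}
Along any absolutely continuous path $y(t)$, \eqref{eq:HJ} gives
\begin{equation}\label{eq:path}
\frac d{dt}U(t,y(t))=Du+\dot y\,u-g(u).
\end{equation}
Fix a small $\eps>0$.

\smallskip
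\noindent{\bf Step 1}: Lower bound. Let $B'=(1-\eps)B$ and $\gamma'=(1+\eps)\gamma$, and let $\tilde p_Y$ be $p_Y$ with these constants. By \eqref{eq:sides}, there is $t_0$ such that $u(t,r(t))-u(t,-r(t))\ge(1-\eps)(b-a)$ for $t\ge t_0$. Since $u_x\ge0$, formula \eqref{eq:K} gives
\[
Du(t,x)\ge B'\bigl(|x|+r(T)\bigr)^{-\sigma},\qquad t_0\le t\le T .
\]
Choose $M$ so that the even convex function $H(v)=\gamma|v|^k+M|v|^{k+1}$ dominates $g$ on $[u_-,u_+]$. Its derivative is Lipschitz on this interval, with the convention $H'(0)=-\gamma$ when $k=1$. Solve $\dot y=H'(u(t,y))$ backward from $y(T)=r(T)$. By convexity and evenness,
\[
\dot y\,u-g(u)\ge\dot y\,u-H(u)\ge|\dot y|\,p-H(p)\qquad\text{for all }p\ge0 .
\]
Let $\eta(t)=|y(t)|+r(T)$ and $Y=\max_{[t_0,T]}\eta$, and take $p=\tilde p_Y(\eta(t))$. Then $p\le Cr(T)^{-\sigma/k}$. So for large $T$ we have $H(p)\le\gamma'p^k=B'(\eta^{-\sigma}-Y^{-\sigma})$, and \eqref{eq:path} becomes
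\[
\frac d{dt}U(t,y(t))\ge B'Y^{-\sigma}+|\dot\eta|\,\tilde p_Y(\eta).
\]
The function $\eta$ travels from $\eta(t_0)$ to $Y$ and then to $2r(T)$. Therefore
\[
W_+(T)\ge U_0(y(t_0))-C+(T-t_0)B'Y^{-\sigma}+\int_{\eta(t_0)}^Y\tilde p_Y+\int_{2r(T)}^Y\tilde p_Y .
\]
If $N=1$, we use $U_0\ge0$ and discard the first integral. If $N=2$, then $u_-<0<u_+$. For large $T$ this gives
\[
U_0(y(t_0))\ge c|y(t_0)|\ge\int_{r(T)}^{\eta(t_0)}\tilde p_Y .
\]
Since $\int_0^{2r(T)}\tilde p_Y\le Cr(T)^{1-\sigma/k}=o(T^\theta)$, in both cases
\[
W_+(T)\ge(T-t_0)B'Y^{-\sigma}+N\int_0^Y\tilde p_Y-o(T^\theta).
\]
Using \eqref{eq:min} and letting $\eps\to0$, we obtain $\liminf T^{-\theta}W_+(T)\ge\beta$.

\smallskip
\noindent{\bf Step 2}: The optimal path. Let $Y$ be the minimizer in \eqref{eq:min} for $T=1$. Differentiation in $Y$ gives
\[
N\int_0^Y\frac{dy}{k\gamma\,p_Y(y)^{k-1}}=1 .
\]
Hence there is a path $\zeta:[0,1]\to[0,Y]$ with $|\zeta'|=k\gamma\,p_Y(\zeta)^{k-1}$ and the following shape. If $N=1$, it descends from $Y$ to $0$. If $N=2$, it rises from $0$ to $Y$ and returns to $0$. Let $L_0(\xi)=\sup_v(\xi v-\gamma|v|^k)$. Then $L_0(\zeta')=|\zeta'|p_Y(\zeta)-\gamma p_Y(\zeta)^k$, and so
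\begin{equation}\label{eq:action}
\int_0^1\bigl(L_0(\zeta')+B\zeta^{-\sigma}\bigr)d\tau=BY^{-\sigma}+N\int_0^Yp_Y=\beta .
\end{equation}

\smallskip
\noindent{\bf Step 3}: Upper bound. Put $R=R(T)=T^{k/(k\alpha-\sigma)}$. Then $TR^{-\sigma}=T^\theta$ and $r(T)=o(R)$, while $R=o(T)$ if $k\ge2$. Choose $\delta\in(0,|a|)$ such that $g(v)\ge(1-\eps)\gamma|v|^k$ on $[-\delta,0]$. Then choose $t_0$ such that $u(t,r(t))\ge-\delta$ for $t\ge t_0$. For $\lambda\in[1-2\eps,1-\eps]$, consider the paths
\[
y_\lambda(t)=r(t)+\lambda R\,\zeta(\tau),\qquad t=t_0+T\tau,\quad 0\le\tau\le1 .
\]
They end at $r(t_0+T)$. Moreover, $U(t_0,y_\lambda(t_0))\le C$ independently of $T$. Indeed, $U_0=0$ on the positive half-line if $N=1$, and $\zeta(0)=0$ if $N=2$. Along these paths $u\ge-\delta$, so \eqref{eq:path} gives
\begin{equation}\label{eq:upper}
W_+(t_0+T)\le C+\int_{t_0}^{t_0+T}\bigl[L(\dot y_\lambda)+Du(t,y_\lambda)\bigr]dt,
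\qquad L(\xi)=\max_{-\delta\le v\le u_+}\bigl(\xi v-g(v)\bigr).
\end{equation}
We will average this inequality over $\lambda$.

We first treat the term containing $L$. If $k=1$, then $R=T$ and $\dot y_\lambda\ge-(1-\eps)\gamma$, so $L(\dot y_\lambda)=0$. Let $k\ge2$, and put $k'=k/(k-1)$. Since $g(v)\ge c|v|^k$ on $[-\delta,u_+]$ and $g(v)\sim\gamma|v|^k$ at the origin, we have
\[
0\le L(\xi)\le C|\xi|^{k'}\quad\text{for all }\xi,\qquad L(\xi)\le(1+o(1))L_0(\xi)\quad\text{as }\xi\to0 .
\]
Write $\dot y_\lambda=(R/T)(\lambda\zeta'+e_T)$, with $e_T(\tau)=T\dot r(t)/R$. We have $\dot r(t)=o(R(t)/t)$ and $(R(t)/t)^{k'}=t^{\theta-1}$. Hence
\[
\int_0^1|e_T|^{k'}d\tau=T^{-\theta}\int_{t_0}^{t_0+T}|\dot r|^{k'}dt\to0 .
\]
Also $\zeta'\in L^{k'}(0,1)$ by \eqref{eq:action}. Dominated convergence now gives, uniformly in $\lambda$,
\begin{equation}\label{eq:kinetic}
\limsup_{T\to\infty}T^{-\theta}\int_{t_0}^{t_0+T}L(\dot y_\lambda)\,dt\le\int_0^1L_0(\zeta')\,d\tau .
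\end{equation}

For the other term, fix $\tau\in(0,1)$ and let $\varphi_T(x)=u(t,Rx)$. The average of $R^\sigma Du(t,y_\lambda)$ over $\lambda$ equals the average of $D\varphi_T$ over the interval
\[
r(t)/R+\zeta(\tau)\,[1-2\eps,1-\eps].
\]
By \eqref{eq:D-mean}, this average is at most $C(\eps\zeta(\tau))^{-\sigma}$, which is integrable in $\tau$. With \eqref{eq:upper}, \eqref{eq:kinetic}, and Step~1, this proves that $W_+=O(T^\theta)$.

Suppose finally that $k\ge2$ or $(a,b)=(u_-,u_+)$. By \eqref{eq:sides}, $\varphi_T$ converges to the step from $a$ to $b$ at every $x\ne0$. By \eqref{eq:D-mean}, the average above then converges to the average of $B|x|^{-\sigma}$ over $\zeta(\tau)[1-2\eps,1-\eps]$. Dominated convergence in $\tau$ yields
\[
\limsup_{T\to\infty}T^{-\theta}W_+(T)\le\int_0^1\bigl(L_0(\zeta')+(1-2\eps)^{-\sigma}B\zeta^{-\sigma}\bigr)d\tau .
\]
Let $\eps\to0$ and use \eqref{eq:action}.
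\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Suppose first that $u_0=w_0$. The precise asymptotics in Lemma~\ref{lem:action} is unavailable only if $k_+=1$ and $a>u_-$. In that case $a$ is an interior minimum of $g$. Hence $k_-\ge2$, $\theta_+<\theta_-$, and $W_+=o(t^{\theta_*})$. The same observation applies on the left. Thus \eqref{eq:balance} gives \eqref{eq:drift}.

For general data, let $U^0$ and $X^0$ belong to the solution with datum $w_0$. By \eqref{eq:mass}, for all $\eps,T>0$,
\[
|U(0,x)-U^0(0,x)|\le C_\eps+\eps T^{\theta_*}+\eps T^{\theta_*-1}|x| .
\]
The first barrier in \eqref{eq:barriers} then gives $\sup_{|x|\le T}|U-U^0|(T,x)=o(T^{\theta_*})$.

The points $X(T)$ and $X^0(T)$ are $o(T)$. They minimize $U(T,x)-mx$ and $U^0(T,x)-mx$, respectively. So the value of $U^0(T,x)-mx$ at $X(T)$ exceeds its minimum by $o(T^{\theta_*})$. On the other hand, convexity and Theorem~\ref{thm:pattern}(ii) show that this excess is at least $c|X(T)-X^0(T)|-C$. Hence $X(T)-X^0(T)=o(T^{\theta_*})$.
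\end{proof}

\subsection{The decay rate for a Lax shock}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We again take $s=0$ and $f=g$. Thus $g(u_\pm)=0$ and $g'(u_-)>0>g'(u_+)$. By Theorem~\ref{thm:pattern}, $X'\to0$ and $u(t,X+\cdot)\to\phi$ uniformly. By \eqref{eq:barriers} and \eqref{eq:tails},
\begin{equation}\label{eq:outer}
|u(t,x)-u_\pm|\le C\psi(\pm x-At),\qquad|\phi(x)-u_\pm|\asymp|x|^{-\sigma}\quad\text{as }x\to\pm\infty .
\end{equation}
This gives \eqref{eq:rate-pointwise} for $|x|\ge2At$. For the upper bound, it remains to prove a uniform estimate of order $t^{-\sigma}$.

\smallskip
\noindent{\bf Step 1}: At any fixed time $t_0\ge2$, we have $|h(t_0,x)|\le C\la x\ra^{-\sigma}$.

Fix $x>0$, and put $w=u-u_+$ and $\omega(y)=\la x-y\ra^{-\sigma}$. With $t_1=t_0-1$, Duhamel's formula gives
\[
w_x(t)=\partial_xG_{t-t_1}*w(t_1)-\int_{t_1}^t\partial_xG_{t-\tau}*\bigl(g'(u)w_x\bigr)(\tau)\,d\tau .
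\]
We have $\omega(y)\le C\omega(y')\la y-y'\ra^\sigma$, and $\int|\partial_xG_\tau(y)|\la y\ra^\sigma dy\le C\tau^{-1/\alpha}$ for $\tau\le1$. The singular Gronwall inequality and \eqref{eq:outer} therefore give
\[
|u_x(t_0,x)|\le\|\omega w_x(t_0)\|_\infty\le C\|\omega w(t_1)\|_\infty\le C\la x\ra^{-\sigma}.
\]
The same holds for $x<0$. In the integral \eqref{eq:D} defining $Du$, use this bound for $y\le1$ and \eqref{eq:outer} for $y>1$. The result is $|Du(t_0,x)|\le C\la x\ra^{-\sigma}$. The term $g(u)$ obeys the same bound by \eqref{eq:outer}.

\smallskip
\noindent{\bf Step 2}: We show that $\|h(t)\|_\infty\le Ct^{-\sigma}$.

Put $y=x-X(t)$. Since $\la\cdot\ra$ is convex,
\[
\cM\la y\ra\le\bigl(g'(u)-X'\bigr)\,y/\la y\ra .
\]
The right side is bounded. By the Lax condition, it is at most $-2c_0<0$ when $|y|\ge L$ and $t$ is large, for suitable $c_0$ and $L$. For $|y|\le L$ and large $t$ we have $Q\ge c$, because $\phi$ is not constant. By \eqref{eq:M}, for a large constant $M$ the function
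\[
S=c_0t+\la y\ra+Mu^2
\]
satisfies $\cM S\le-c_0$ for large $t$. It is uniformly Lipschitz in $x$.

Apply \eqref{eq:chain} with $z=S$ and $\eta(S)=S^{-\sigma}$, and call the increment of the space variable $\xi$. For $|\xi|\le cS$, the numerator is at most $CS^{-\sigma-2}\xi^2$. For $|\xi|>cS$, it is at most $|y+\xi|^{-\sigma}+CS^{-\sigma-1}|\xi|$. Since $\sigma<1<\alpha$, the integral is at most $CS^{-\sigma-\alpha}$. Hence
\[
\cM(S^{-\sigma})\ge\sigma c_0S^{-\sigma-1}-CS^{-\sigma-\alpha}\ge0
\]
for $t\ge t_0$, if $t_0$ is large. As $\cM h=0$, Step~1 and Lemma~\ref{lem:max} give $|h|\le CS^{-\sigma}\le Ct^{-\sigma}$.

\smallskip
\noindent{\bf Step 3}: We show that $\|u(t,X+\cdot)-\phi\|_\infty\le C\|h(t)\|_\infty$ for large $t$.

Suppose this fails along $t_n\to\infty$. Let $z_n$ be $u(t_n,X(t_n)+\cdot)-\phi$, normalized so that $\|z_n\|_\infty=1$. Since $Du=g(u)-h$ and $D\phi=g(\phi)$, we have
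\[
z_n(0)=0,\qquad\|Dz_n-g'(\phi)z_n\|_\infty\to0 .
\]
Every $z\in C_b^2$ satisfies
\begin{equation}\label{eq:parametrix}
z=G_1*z-E*Dz,\qquad E=\int_0^1\partial_xG_\tau\,d\tau .
\end{equation}
The kernel $E$ is integrable, and
\[
\|E(\cdot+y)-E\|_1\le C\int_0^1\min\{\tau^{-1/\alpha},|y|\tau^{-2/\alpha}\}\,d\tau\le C|y|^\sigma .
\]
So convolution with $E$ gains $\sigma$ derivatives in the H\"older--Zygmund scale. In particular, the $z_n$ are uniformly H\"older continuous. Any local limit $z$ of translates $z_n(\cdot+y_n)$ is smooth, by iteration of \eqref{eq:parametrix}. It solves $Dz=Vz$, where $V$ is the corresponding limit of $g'(\phi(\cdot+y_n))$.

If $y_n\to\pm\infty$, then $V=g'(u_\pm)$ is a nonzero constant. In this case $z(x+Vt)$ solves the fractional heat equation, so $\|z'\|_\infty\le Ct^{-1/\alpha}$ for all $t$. Thus $z$ is constant, and $Vz=Dz=0$ gives $z=0$. It follows that
\[
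\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{|y|\ge L}|z_n(y)|=0 .
\]
A limit $z$ of the $z_n$ themselves therefore has norm one, tends to zero at infinity, and solves $Dz=g'(\phi)z$ with $z(0)=0$. This contradicts Lemma~\ref{lem:crossing}. Steps 2 and 3 prove \eqref{eq:rate-pointwise}, and \eqref{eq:rate} follows by integration.

\smallskip
\noindent{\bf Step 4}: Optimality. Let $u_0-w_0$ have compact support. The third barrier in \eqref{eq:barriers}, suitably translated and with $l=x/2$, gives $|u(t,x)-u_+|\le Ctx^{-\alpha}$ for $x\ge3At$ and large $t$. By \eqref{eq:outer}, if $M$ is a large constant and $x\ge Mt$, then
\[
|u(t,x)-\phi(x-X(t))|\ge cx^{-\sigma}-Ctx^{-\alpha}\ge\frac c2\,x^{-\sigma}.
\]
Taking the $L^p$ norm over $(Mt,\infty)$ proves the last assertions of the theorem.
\end{proof}

\section{Applications}\label{sec:applications}

The drift in Theorem~\ref{thm:drift} comes from the mass needed to build the tails of the profile. If the initial datum already has these tails, the shift converges. The next theorem is the fractional version of a theorem of Freist\"uhler and Serre \cite{FS}, whose reduction to trapped data we follow. For the operator $\Lambda^\alpha$, it removes the smallness and convexity hypotheses from the stability theorem of \cite{AU}. It also covers sonic shocks.

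\begin{theorem}\label{thm:L1}
Let $\phi$ be a profile from $a$ to $b>a$ with speed $s$. Let $u_0\in L^\infty(\R)$ satisfy $u_0-\phi\in L^1(\R)$, and put $x_0=(b-a)^{-1}\int_\R(\phi-u_0)\,dx$. Then, for every $p\in[1,\infty]$,
\[
\|u(t,\cdot)-\phi(\cdot-st-x_0)\|_{L^p(\R)}\to0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
Take $s=0$. Since $u_x$ is bounded for $t\ge1$, it suffices to consider $p=1$. By Theorem~\ref{thm:existence}, the limit
\[
d(u_0)=\lim_{t\to\infty}\|u(t)-\phi(\cdot-x_0)\|_1
\]
exists. It is invariant under the flow, and it is $2$-Lipschitz with respect to the $L^1$ distance.

Suppose first that $\phi(\cdot-n)\le u_0\le\phi(\cdot+n)$ for some $n$. These bounds persist in time, and their difference is integrable. Thus $X(t)$ is bounded. Theorem~\ref{thm:pattern} and dominated convergence give $\|u(t)-\phi(\cdot-X(t))\|_1\to0$. Conservation of mass forces $X(t)\to x_0$, so $d(u_0)=0$. Such data are dense in $L^1$ distance among the data with values in $[a,b]$. Hence $d$ vanishes on all of the latter.

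It remains to show that $(u(t)-b)_+$ and $(a-u(t))_+$ tend to zero in $L^1$. By symmetry we consider only the first. Choose $L$ so that
\[
z_0=(u_0-b)_+-(b-u_0)_+\mathbf 1_{(-L,0)}
\]
has integral zero. Let $b+z$ be the solution with datum $b+z_0\ge u_0$. The energy inequality and Nash's inequality give $\|z(t)\|_2^2\le Ct^{-1/\alpha}$; see \cite{BKW}. In the frame moving with speed $f'(b)$, the flux is $O(z^2)$. Duhamel's formula therefore yields
\[
\|(u(t)-b)_+\|_1\le\|z(t)\|_1\le\|G_t*z_0\|_1+C\int_0^t(t-\tau)^{-1/\alpha}\tau^{-1/\alpha}\,d\tau .
\]
The first term tends to zero because $z_0$ has integral zero. The second equals $Ct^{1-2/\alpha}$, which also tends to zero.
\end{proof}

Our second application is the standard nonconvex example.

\begin{corollary}\label{cor:cubic}
Let $f(u)=u^3$, $u_-=-1$, and $u_0\in L^\infty(\R)$ with $u_0-w_0\in L^{q_c}(\R)$.
\begin{itemize}
\item[\textup{(i)}] If $-1<u_+<\frac12$, then $u$ converges uniformly to a shifted profile, and
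\[
X(t)-(u_+^2-u_++1)t\sim-\frac{\kappa(1+u_+)^{1-\alpha}}{2-\alpha}\Bigl[(1-2u_+)^{1-\alpha}-(2-u_+)^{1-\alpha}\Bigr]t^{2-\alpha}.
\]
\item[\textup{(ii)}] If $u_+\ge\frac12$, then $u$ converges uniformly to a shifted profile from $-1$ to $\frac12$, followed by the rarefaction wave from $\frac12$ to $u_+$. Moreover,
\[
X(t)-\tfrac34t\sim-C_\alpha N^{\frac{2(\alpha-1)}{\alpha+1}}\,t^{\frac{3-\alpha}{1+\alpha}},
\]
where $C_\alpha>0$ depends only on $\alpha$, $N=1$ if $u_+=\frac12$, and $N=2$ if $u_+>\frac12$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), the pattern is a single Lax shock with $\gamma_-=(1+u_+)(2-u_+)$ and $\gamma_+=(1+u_+)(1-2u_+)$. The claim is \eqref{eq:lax-drift}. In case (ii), $g(v)=(v+1)(v-\frac12)^2$ and $s=\frac34$, so $k_-=1$ and $k_+=2$. The claim follows from Theorems~\ref{thm:pattern} and~\ref{thm:drift}, since $\beta_+$ is proportional to $N_+^{1-\theta_+}$.
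\end{proof}

Thus an attached rarefaction wave, however weak, multiplies the leading term of the drift by the fixed factor $2^{2(\alpha-1)/(\alpha+1)}$.

\end{document}
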